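\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact domain of the biaxial nematic phase in partially annealed mixtures of rods and discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Maier-Saupe mixture of rods and discs in which orientations and shapes are kept at temperatures $T$ and $T/n$. Expansions about the Landau point predict a biaxial nematic phase for $n<9/10$ with restricted orientations, and for $n<108/143$ with continuous orientations. We prove that these thresholds are global: above them there is no stable or metastable biaxial state, at any temperature and for any bounded distribution of shapes. For the binary mixture with restricted orientations, we obtain the whole biaxial domain in closed form. On cooling, for every $0<n<9/10$, the equimolar biaxial phase splits into two biaxial phases, and biaxial order is then lost at a positive temperature. We also prove that biaxial long-range order survives for interactions of large but finite range, in every dimension $d\geq2$.
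\end{abstract}

A mixture can relieve the competition between its components either by forming a new ordered structure or by separating into simpler phases. The outcome depends on how freely the composition adjusts to the other degrees of freedom. An expansion in powers of the order parameter can settle this question near a multicritical point, but it gives no information on strongly ordered states or on spatial fluctuations. In this paper, we address both points for a statistical model of rod-like and disc-like molecules.

The ordered structure of interest is the biaxial nematic, whose tensor order parameter has three distinct eigenvalues. It was predicted for mixtures of rods and plates by Alben \cite{Alben}, and observed in a lyotropic system by Yu and Saupe \cite{YuSaupe}. With Maier-Saupe interactions, Palffy-Muhoray and collaborators \cite{Palffy} found that it is preempted by demixing, whereas Henriques and Henriques \cite{HH} found it to be stable for a frozen distribution of shapes.

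Do Carmo, Liarte and Salinas \cite{CLS} connected these two situations by coupling the shapes to a second heat bath \cite{AN}, at a temperature $T_{\lambda}=T/n$. For orientations restricted to the Cartesian axes, the sign of a sixth-order Landau-de Gennes coefficient gave a biaxial phase near the Landau point if $n<9/10$. Henriques and Salinas \cite{HS} obtained $n<108/143$ by the same method for continuous orientations. These works give global phase diagrams in the quenched ($n\rightarrow0$) and annealed ($n=1$) limits only. Beyond mean field, the annealed model has been analyzed on a Bethe lattice, where no biaxial phase was found \cite{CVS}.

We obtain three results. First, the two local thresholds cannot be raised by any change of temperature, composition or polydispersity. Second, we find the exact biaxial domain of the model of Ref.~\cite{CLS} for all $n$. It contains a coexistence line between two biaxial phases, and it closes at low temperatures. Third, we prove the existence of this phase on a lattice with finite-range interactions.

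The energy of the mixture is
\begin{equation}
\mathcal{H}=-\frac{1}{N}\sum_{i<j}\lambda_{i}\lambda_{j}\Tr(\mathbf{S}_{i}\mathbf{S}_{j}),\qquad
S_{i}^{\mu\nu}=\frac12\left(3n_{i}^{\mu}n_{i}^{\nu}-\delta_{\mu\nu}\right). \label{H}
\end{equation}
In the basic model, $\lambda_{i}=+1$ for a rod, $\lambda_{i}=-1$ for a disc, and the unit vector $\vec{n}_{i}$ lies along one of the three axes. As in Ref.~\cite{CLS}, partial annealing is defined by the distribution
\begin{equation}
P(\lambda,\vec{n})=\frac{e^{nh\sum_i\lambda_i}\,\mathcal{Z}(\lambda)^{n}}{\Xi}\,
\frac{e^{-\beta\mathcal{H}}}{\mathcal{Z}(\lambda)},\qquad
\mathcal{Z}(\lambda)=\sum_{\{\vec{n}_i\}}e^{-\beta\mathcal{H}}, \label{P}
\end{equation}
where $\beta=1/T$, $h=\beta\mu/2$, and $\mu$ is the chemical potential of the rods.

Let $\omega$ be the histogram of the six combinations of shape and axis, and let $\mathbf{Q}(\omega)=\langle\lambda\mathbf{S}\rangle_{\omega}$. The number of histograms is polynomial in $N$, so Stirling's formula gives $\ln\Xi\sim-nN\min f$, with
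\begin{equation}
f(\omega)=-\frac{\beta}{2}|\mathbf{Q}(\omega)|^{2}-h\langle\lambda\rangle_{\omega}
-\Sigma_{\rm or}(\omega)-\frac1n\Sigma_{\rm sh}(\omega). \label{f}
\end{equation}
Here $|\mathbf{Q}|^2=\Tr\mathbf{Q}^2$, $\Sigma_{\rm sh}$ is the entropy of the shapes, and $\Sigma_{\rm or}$ is the conditional entropy of the axes. We linearize the square with a traceless tensor $\mathbf{Q}$, call $x_1,x_2,x_3$ the eigenvalues of $\mathbf{X}=3\beta\mathbf{Q}/2$, and define
\[
w=\frac{9}{4T},\qquad p=\frac12\sum_j x_j^2,\qquad
e^{a}=\sum_j e^{x_j},\qquad e^{b}=\sum_j e^{-x_j},
\]
with $s=(a+b)/2$ and $\delta=(a-b)/2$. Minimization over $\omega$ leads to the reduced grand potential
\begin{equation}
\Phi(\mathbf{Q})=\frac{p}{w}-s-\frac1n\ln\left[2\cosh n(\delta+h)\right]. \label{Phi}
\end{equation}
By construction, $f(\omega)\geq\Phi(\mathbf{Q}(\omega))$ and $\min f=\min\Phi$.

We can now state the solution. For $T<3/4$, define $x_T>0$ and $y_T>0$ by
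\begin{equation}
\frac{9}{4T}=\frac{x_T(1+2\cosh x_T)}{\sinh x_T}=1+2y_T\coth y_T. \label{xy}
\end{equation}
With the Langevin function $\mathcal{L}(y)=\coth y-1/y$, let
\begin{align}
k_T&=\artanh\mathcal{L}(y_T)-\artanh\left(\tfrac13\tanh y_T\right),\nonumber\\
\delta_T&=\tfrac13y_T-\artanh\left(\tfrac13\tanh y_T\right), \label{kT}
\end{align}
and
\begin{equation}
n_1(T)=\frac{3(\sinh2x_T+\sinh x_T-3x_T\cosh x_T)}{2x_T(\cosh x_T-1)^2},\qquad
n_2(T)=\frac{k_T}{\delta_T}. \label{n12}
\end{equation}
We shall prove that, \emph{for any $n>0$, the absolute minima of $\Phi$ are biaxial if and only if}
\begin{equation}
T<\frac34\qquad\text{and}\qquad n|\mu|<2T\,(k_T-n\delta_T). \label{main}
\end{equation}
\emph{In this domain the minimum is unique up to permutations of the axes, except for $\mu=0$ and $n_1(T)<n<n_2(T)$, where two biaxial phases of different concentrations coexist. The functions $n_1<n_2$ increase strictly from $0$ to $9/10$ as $T$ goes from $0$ to $3/4$.}

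We begin with a reduction to one variable, which also solves the quenched case. The numbers $e^{x_j}$ are the roots of a cubic with coefficients $e^a$ and $e^b$. Hence $(s,\delta)$ determines the eigenvalues, and is a smooth system of coordinates where they are distinct. The uniaxial tensors $\mathbf{X}=(2y/3)\operatorname{diag}(2,-1,-1)$ form a curve on which
\begin{equation}
\delta=\frac y3-\artanh\left(\frac13\tanh y\right),\qquad
\frac{d\delta}{dy}=\frac{8}{3(9\coth^2y-1)}. \label{uni}
\end{equation}
This curve is therefore a graph, $s=s_0(\delta)$. The map $\mathbf{X}\mapsto(s,\delta)$ is proper, and $s\geq\ln3$, so the biaxial tensors fill the region $s>s_0(\delta)$.

We use the identity
\begin{equation}
p=\int_0^\infty\ln\left[\frac{1+e^at+e^bt^2+t^3}{(1+t)^3}\right]\frac{dt}{t}, \label{p}
\end{equation}
a representation of a type known from work on sums of squared logarithms \cite{BNST}. To check it, write the numerator as $\prod_j(1+e^{\epsilon x_j}t)$ at $\epsilon=1$. The integral vanishes at $\epsilon=0$, and its derivative with respect to $\epsilon$ is $\epsilon\sum_jx_j^2$. Equation (\ref{p}) shows that $p$ is strictly convex in $(a,b)$, and that $u=p_a$ and $v=p_b$ are positive (subscripts denote partial derivatives).

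The relation $dp=u\,da+v\,db$, with $\sum_j x_j=0$, means that each $x_j$ is a zero of
\begin{equation}
F(x)=ue^{x-a}-ve^{-x-b}-x-\tfrac13(u-v). \label{F}
\end{equation}
Note that $p_s=u+v=3+\sum_jF'(x_j)$. On the uniaxial curve, $x_2=x_3$ is a double zero, so $F(x_2+z)=\sinh z-z-\text{const}\times(\cosh z-1)$. The constant is fixed by the zero at $z=2y$, and we obtain $p_s=1+2y\coth y\geq3$.

Consider now
\begin{equation}
g(\delta)=\min_{s\geq s_0(\delta)}\left(\frac pw-s\right).
\end{equation}
By convexity, the minimizer is unique, and it is biaxial exactly when $1+2y\coth y<w$. This means $T<3/4$ and $|\delta|<\delta_T$. On this biaxial branch we have $u+v=w$, and we set
\begin{equation}
m=\frac{dg}{d\delta}=\frac{u-v}{w},\qquad k=\artanh m=\frac12\ln\frac uv. \label{k}
\end{equation}
On the uniaxial branch, $y\geq y_T$, Eq.~(\ref{k}) still holds if $u$ and $v$ are defined by $u+v=w$ and by $dp=u\,da+v\,db$ along the curve. The solution of these two equations is
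\[
u=\frac y2(1+\zeta)(3\coth y-1),\qquad v=\frac y2(1-\zeta)(3\coth y+1),
\]
which gives
\begin{equation}
k-\delta=\artanh\zeta-\frac y3,\qquad \zeta=3\mathcal{L}(y)-\frac{w-3}{y}. \label{kuni}
\end{equation}
At $y=y_T$ we have $\zeta=\mathcal{L}(y_T)$, and the two branches join continuously at $k=k_T$. As $y$ grows, $\zeta$ increases, and $k$ diverges when $\zeta$ reaches $1$. Beyond that point $m\geq1$, and $\Phi$ has no stationary points.

On the uniaxial branch, $dk/d\delta>1$. Indeed, let $\mathcal{M}=d(y\mathcal{L})/dy=y(1-\mathcal{L}^2)-\mathcal{L}$, so that $\mathcal{M}\geq\mathcal{L}$ and $y\,d\zeta/dy=3\mathcal{M}-\zeta$. According to Eq.~(\ref{kuni}), we need $3(3\mathcal{M}-\zeta)>y(1-\zeta^2)$. Since $\mathcal{L}\leq\zeta<\min(1,3\mathcal{L})$, it is enough to have $8\mathcal{M}>\mathcal{L}+3\zeta$. For $\mathcal{L}\geq1/2$, this follows from $8\mathcal{M}-\mathcal{L}\geq7/2$. For $\mathcal{L}<1/2$, the bound $y\geq3\mathcal{L}$ gives $8\mathcal{M}\geq8\mathcal{L}(2-3\mathcal{L}^2)>10\mathcal{L}$, which is again sufficient.

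In the quenched case, with a concentration $c$ of rods, the function to be minimized is $g(\delta)-(2c-1)\delta$. Since $g$ is strictly convex on the biaxial branch, and $k$ increases on the uniaxial branch, the equation $m=2c-1$ has a single root. The critical lines of Refs.~\cite{HH,CLS} are thus $2c-1=\pm\tanh k_T$.

We next consider the annealed case and its neighborhood, for a larger class of models. Let $Z(\mathbf{X})$ be the average of $\exp(\vec n\cdot\mathbf{X}\vec n)$, over either the axes or the sphere. Let $\nu$ be any finite positive measure on a bounded set of real shapes $\lambda$, not concentrated at $\lambda=0$, which includes the fugacities of all species. Up to a constant, Eq.~(\ref{Phi}) becomes
\begin{equation}
\Phi=\frac pw-\frac1n\ln\int Z(\lambda\mathbf{X})^n\,d\nu(\lambda). \label{poly}
\end{equation}
We show that \emph{this potential has no biaxial local minimum if $n\geq n_c$, where $n_c=9/10$ for restricted and $n_c=108/143$ for continuous orientations.}

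Both versions of $Z$ are Dirichlet averages \cite{Carlson}. Let $Z_\gamma$ be the mean of $\exp\sum_jx_jt_j$ over the simplex $t_1+t_2+t_3=1$, with weight $(t_1t_2t_3)^{\gamma-1}$. The sphere corresponds to $\gamma=1/2$, and the axes to the limit $\gamma=0$. With $q=x_1x_2x_3$, we have $\prod_j(1-x_jt)=1-pt^2-qt^3$, and the Dirichlet moments give
\[
Z_\gamma=\sum_{l\geq0}\frac{1}{(3\gamma)_l}\,[t^l]\,(1-pt^2-qt^3)^{-\gamma},
\]
where $(\cdot)_l$ is the rising factorial and $[t^l]$ extracts a coefficient. Differentiation at fixed $p$ yields
\[
\frac{\partial Z_\gamma}{\partial q}=c_\gamma Z_{\gamma+1},\qquad
c_\gamma=\frac{1}{3(3\gamma+1)(3\gamma+2)},
\]
and therefore
\begin{equation}
\frac{\partial^2Z_\gamma^n}{\partial q^2}=nc_\gamma^2Z_\gamma^{n-2}
\left[(1-n_c)Z_\gamma Z_{\gamma+2}-(1-n)Z_{\gamma+1}^2\right]. \label{Zqq}
\end{equation}
Here $1-n_c=c_{\gamma+1}/c_\gamma$, which is $1/10$ for $\gamma=0$ and $35/143$ for $\gamma=1/2$.

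The sign of this expression follows from the inequality
\begin{equation}
Z_\gamma Z_{\gamma+2}>Z_{\gamma+1}^2\qquad(\mathbf{X}\neq0). \label{Turan}
\end{equation}
To prove it, let $x_3$ be the smallest eigenvalue, $A_+=(x_1+x_2)/2-x_3>0$, and $A_-=(x_1-x_2)/2$. The variables $t_1+t_2$ and $(t_1-t_2)^2/(t_1+t_2)^2$ are independent, with beta distributions of parameters $(2\gamma,\gamma)$ and $(1/2,\gamma)$. Hence
\[
Z_\gamma=e^{x_3}\sum_{j,l\geq0}\frac{A_+^jA_-^{2l}}{j!\,(2l)!}\,
\frac{(2\gamma)_{j+2l}}{(3\gamma)_{j+2l}}\,\frac{(1/2)_l}{(\gamma+1/2)_l}.
\]
All terms are nonnegative. Each factor $1/(\gamma+1/2+i)$ is log-convex in $\gamma$. So is each factor $(2\gamma+i)/(3\gamma+i)$, whose logarithm has second derivative $(\gamma+i/3)^{-2}-(\gamma+i/2)^{-2}$. The term $j=2$, $l=0$ is strictly log-convex, and the Cauchy-Schwarz inequality gives (\ref{Turan}).

For $n\geq n_c$ and fixed $p>0$, the integral in Eq.~(\ref{poly}) is then strictly convex in $q$. It has no local maximum inside the allowed interval, $|q|\leq2(p/3)^{3/2}$. The interior points of this interval are precisely the biaxial tensors, which proves the assertion.

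The value $108/143$ is sharp for absolute minima as well. Take $n<108/143$, equal weights at $\lambda=\pm1$, and $Y=\vec n\cdot\mathbf{X}\vec n$. On the sphere, $\langle Y^2\rangle=4p/15$, $\langle Y^4\rangle=(15/7)\langle Y^2\rangle^2$, and $Y^2\leq5\langle Y^2\rangle$. The higher even moments are thus smaller than their Gaussian values, so that, for $\mathbf{X}\neq0$,
\[
\frac1n\ln\frac{Z(\mathbf{X})^n+Z(-\mathbf{X})^n}{2}\leq\ln\langle\cosh Y\rangle<\frac{2p}{15}.
\]
At $w=15/2$, the origin is therefore the only absolute minimum. For slightly larger $w$ it is unstable, and the absolute minima are small and nonzero. Near the origin, expression (\ref{Zqq}) is negative, so $Z(\mathbf{X})^n+Z(-\mathbf{X})^n$ is even and strictly concave in $q$. The minima have $q=0$, and are biaxial.

We now return to the basic model, with partial annealing, and prove (\ref{main}). The central step is to show that \emph{$k(\delta)$ is strictly convex for $0<\delta<\delta_T$.}

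We first choose coordinates in which the derivatives can be estimated. Write $ue^{-a}=\kappa e^{-r}/2$, $ve^{-b}=\kappa e^{r}/2$, and $\xi=x-r$. Equation (\ref{F}) takes the form $F=\kappa\sinh\xi-\xi-\theta$, with zeros $\xi_j$, and
\begin{equation}
3r=-\sum_j\xi_j,\qquad u-v=3\theta-3r,\qquad w=\kappa\sum_j\cosh\xi_j,\qquad\delta=k+r. \label{coord}
\end{equation}
Here we regard $w=u+v$, $m$ and $k$ as functions on the biaxial region, so that an isotherm is a level curve of $w$. Put $\kappa=e^\tau=1/\cosh\psi$ and $\chi=\tanh\psi$. There are three distinct real zeros exactly when $0<\kappa<1$ and $|\theta|<\psi-\chi$, with $\psi>0$, and $(\tau,\theta)$ are coordinates on the biaxial region. By the symmetry between rods and discs, we take $\theta\geq0$.

Define $\alpha=-\sum_j1/F'(\xi_j)$ and $\sigma=-\sum_j\kappa\sinh\xi_j/F'(\xi_j)$. Implicit differentiation of the zeros gives
\begin{equation}
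3r_\theta=\alpha,\qquad 3r_\tau=w_\theta=-\sigma,\qquad w_\tau=-(3-\chi^2\alpha), \label{first}
\end{equation}
and the equality of mixed derivatives gives
\begin{equation}
\alpha_\tau=-\sigma_\theta,\qquad\sigma_\tau=-\chi^2\alpha_\theta. \label{second}
\end{equation}
On the lines $\operatorname{Im}\xi=\pm\pi$ we have $\operatorname{Im}F=\mp\pi$, and the argument principle shows that $F$ has just three zeros between them. Evaluating $\alpha$ and $\sigma$ as sums of residues in this strip, we find
\begin{equation}
\alpha=\left\langle\frac{1}{1+\kappa\cosh t}\right\rangle,\qquad
\sigma=\left\langle\frac{\kappa\sinh t}{1+\kappa\cosh t}\right\rangle, \label{Cauchy}
\end{equation}
where $t$ is related to a real variable $W$ by $W=t+\kappa\sinh t$, and the average is taken with the normalized weight $dW/[(W-\theta)^2+\pi^2]$.

The first function in (\ref{Cauchy}) is even and decreases with $|W|$, while the second is odd and increasing. Also, the logarithmic derivative of the weight is at most $1/\pi$ in absolute value. Consequently,
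\begin{equation}
\alpha_\theta\leq0,\qquad 0\leq\sigma\leq1-\alpha,\qquad 0\leq\sigma_\theta\leq\frac{1-\alpha}{\pi}. \label{b1}
\end{equation}
Along the edge $\theta=\psi-\chi$, Eq.~(\ref{second}) gives $d\alpha/d\psi=\chi(\sigma_\theta+\chi\alpha_\theta)$ and $d\sigma/d\psi=\chi\,d\alpha/d\psi$. These derivatives are nonnegative, because $\sigma+\chi\alpha=\langle\tanh[(t+\psi)/2]\rangle$ increases with $\theta$. Thus $\alpha-\sigma$ increases along the edge. At $\psi=0$ it equals $3/10$, which is minus the residue of $1/(\sinh\xi-\xi)$ at the origin. Since $\alpha-\sigma$ decreases with $\theta$, we have everywhere
\begin{equation}
\alpha\geq\frac{3}{10}+\sigma,\qquad\sigma\leq\frac{7}{20}. \label{b2}
\end{equation}

One more bound comes from Eq.~(\ref{p}). Let $\pi_0,\dots,\pi_3$ be the four terms of the cubic divided by their sum. The integral of $t\,\partial_t\pi_1=\pi_1(\pi_0-\pi_2-2\pi_3)$ with respect to $dt/t$ vanishes, so
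\[
p_{aa}-p_{ab}=\int\pi_1(\pi_0+2\pi_2+\pi_3)\frac{dt}{t}=3\int\pi_1(\pi_2+\pi_3)\frac{dt}{t}\leq3.
\]
In the last step we used $\pi_1(\pi_2+\pi_3)\leq t\,\partial_t(\pi_2+\pi_3)$. By symmetry, $p_{bb}-p_{ab}\leq3$. Equations (\ref{coord}) and (\ref{first}) give $u_\theta>0$, $v_\theta<0$ and $r_\theta>0$, whence $a_\theta>0>b_\theta$. It follows that $3-\alpha=(u-v)_\theta\leq3(a_\theta-b_\theta)=6k_\theta+2\alpha$, that is,
\begin{equation}
1-\alpha\leq2k_\theta. \label{b3}
\end{equation}

From now on, a prime denotes $d/d\theta$ along an isotherm. We have $\tau'=-\ell$ and $3r'=\rho$, where
\[
\ell=\frac{\sigma}{3-\chi^2\alpha}\leq\frac{\sigma}{3-\alpha}\leq\frac\sigma2,\qquad
\alpha\leq\rho=\alpha+\sigma\ell\leq1.
\]
Then $k'=(3-\rho)/[w(1-m^2)]$ and $\delta'=k'+\rho/3$ are positive, and
\begin{equation}
\frac{d\delta}{dk}=1+\frac w3\,(1-m^2)\,\frac{\rho}{3-\rho}. \label{slope}
\end{equation}
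Taking the logarithmic derivative of the last term, we see that strict convexity follows if, for $\theta>0$,
\begin{equation}
\rho'<\tfrac23\,\rho(3-\rho)\,mk'. \label{goal}
\end{equation}

To establish this inequality, we use $3-\alpha\geq2+\sigma$ to write
\[
\frac{k_\theta}{k'}=\frac{3-\alpha+m\sigma}{3-\alpha-\sigma\ell}\leq\frac{3-\alpha}{3-\alpha-\sigma}\leq1+\frac\sigma2 .
\]
With (\ref{b3}), this gives $1-\alpha\leq(2+\sigma)k'$. Hence $\sigma'=\sigma_\theta+\ell\chi^2\alpha_\theta\leq(2+\sigma)k'/\pi$. Integrating from $\theta=0$, where $\sigma=k=0$, we obtain
\[
m\geq\tanh\left[\pi\ln(1+\sigma/2)\right]\geq\tfrac43\sigma .
\]
The second inequality holds because the middle expression is concave in $\sigma$, vanishes at $\sigma=0$, and exceeds $0.467$ at $\sigma=7/20$. Equations (\ref{second}) and (\ref{b1}) now yield
\begin{align*}
\rho'&=(1+3\chi^2\ell^2)\,\alpha_\theta+(3\ell+\chi^2\ell^3)\,\sigma_\theta+2\kappa^2\alpha\ell^3\\
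&\leq\frac{3\ell(1-\alpha)}{\pi}\left(1+\frac{\sigma^2}{12}+\frac{\pi\sigma}{6}\right)
\leq\frac{9(1+\sigma)(2+\sigma)}{4\pi(3-\alpha)}\,mk'.
\end{align*}
Since $\rho(3-\rho)\geq\alpha(3-\alpha)$, it remains to check that
\[
\frac{27}{8\pi}(1+\sigma)(2+\sigma)<\alpha(3-\alpha)^2 .
\]
For $0\leq\sigma\leq7/20$, the left side is at most $2.15+3.6\sigma$. The right side is increasing and concave for $0\leq\alpha\leq1$, so (\ref{b2}) bounds it from below by $2.187+4\sigma$. This proves (\ref{goal}).

We also need the initial slope of $k$. At $\theta=0$, the zeros are $0$ and $\pm x$, with $\kappa=x/\sinh x$, so that $x=x_T$. Then $\rho=\alpha=1/(1-\kappa)-2/(x\coth x-1)$, and substitution into (\ref{slope}) gives $dk/d\delta=n_1(T)$. By strict convexity, $n_1<k_T/\delta_T=n_2$.

The phase diagram follows from these properties. Let $0<n\leq1$. The stationary points of $g(\delta)-n^{-1}\ln\cosh n(\delta+h)$ satisfy
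\begin{equation}
k(\delta)-n\delta=nh, \label{state}
\end{equation}
and have concentration $c=(1+\tanh k)/2$. The left side is odd, strictly convex on $(0,\delta_T)$, and increases to infinity on the uniaxial branch. If $n\leq n_1$, it is increasing throughout, and we put $\delta_0=0$. If $n>n_1$, it first decreases and then increases for $\delta>0$, with a single positive zero $\delta_0$.

For $h=0$, the absolute minima are at $\pm\delta_0$. For $h>0$, an absolute minimum must have $\delta>0$, because $g$ is even. It is then the unique positive root of (\ref{state}). In both cases, the minimum is biaxial exactly when $nh<k_T-n\delta_T$, which is condition (\ref{main}). Two biaxial phases coexist when $h=0$ and $0<\delta_0<\delta_T$, that is, for $n_1<n<n_2$. Their concentrations are $(1\pm\tanh n\delta_0)/2$. For $n>1$, biaxial minima have already been excluded, in agreement with (\ref{main}) and the bound $n_2<9/10$ that we derive next.

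To prove that $n_1$ and $n_2$ are monotonic, we recall that a quotient of power series with positive coefficients decreases on the positive axis if the quotients of the coefficients decrease \cite{BK}. Both $x_T$ and $y_T$ increase as $T$ is lowered. For $n_1$, the quotient of the coefficients of $x_T^j$, with $j=5,7,\dots$, is
\[
\frac6j\left[1-\frac{3j-9}{2^j-8}\right].
\]
It starts at $9/10$, and it decreases because the bracket lies between $j/(j+2)$ and $1$. For $n_2$, we set $z=2y_T$ and differentiate (\ref{kT}),
\[
\frac{dk_T}{d\delta_T}=1-\frac{(4\cosh z+5)(z\sinh z-4\cosh z+4+z^2)}{2(\cosh z-1)(2z\sinh z-2\cosh z+2-z^2)} .
\]
When this is written as a single fraction, the coefficients of $z^j/j!$, with $j=6,8,\dots$, are $A_j=6\cdot2^j-6j^2-3j+12$ in the numerator and $B_j=(j-2)2^j-2j^2-2j+8$ in the denominator. The sequence
\[
\frac{B_j}{A_j}=\frac{j-2}{6}+\frac{j^3-\frac72j^2-5j+12}{A_j}
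\]
begins with $10/9$ and $70/57$. It keeps increasing, since the last term lies in $(0,1/3)$ for $j\geq8$. Thus $k_T$ is a strictly concave function of $\delta_T$, with initial slope $9/10$, and $n_2$ decreases with $y_T$. For $T\rightarrow0$, Eq.~(\ref{n12}) gives $n_1\sim8T/3$ and $n_2\sim(4T/3)\ln(1/T)$. This completes the proof of the stated solution.

For each $0<n<9/10$, there are then two temperatures, $0<T_2<T_1<3/4$, defined by $n_1(T_1)=n_2(T_2)=n$. The equimolar mixture is a homogeneous biaxial nematic for $T_1\leq T<3/4$. Below the critical point $T_1$, it separates into a rod-rich and a disc-rich biaxial phase. Both become uniaxial at $T_2$, and for $T\leq T_2$ there is no biaxial phase at any concentration. In the quenched limit,
\begin{equation}
T_1\sim\frac{3n}{8},\qquad T_2\sim\frac{3n}{4\ln(1/n)}\qquad(n\rightarrow0).
\end{equation}

We finally go beyond mean field. Place the molecules of the basic model in a box $\Lambda\subset\mathbb{Z}^d$, with $d\geq2$, and keep the distribution (\ref{P}). Replace $1/N$ in Eq.~(\ref{H}) by $R^{-d}J((i-j)/R)$, where $J\geq0$ is continuous, even and compactly supported, with unit integral and $J(0)>0$. Take any point of the domain (\ref{main}) outside the segment $\mu=0$, $T\leq T_1$. Let $\mathbf{Q}_*$ be one of the six minima of $\Phi$, and replace $\lambda_j\mathbf{S}_j$ by $\mathbf{Q}_*$ outside $\Lambda$.

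We show that, \emph{for every $\eta>0$ and all sufficiently large $R$, the lattice can be divided into blocks of side of order $R$ with the following property. In every box $\Lambda$ made of blocks, the average of $\lambda_i\mathbf{S}_i$ over any given block is within $\eta$ of $\mathbf{Q}_*$, with probability at least $1-\eta$.} Letting $\Lambda$ grow at fixed $R$, along a subsequence, we obtain six distinct biaxial states. The proof is a Peierls argument in the spirit of those for Kac-Ising models \cite{Kac}, adapted to the noninteger power in (\ref{P}).

After rescaling $R$, we may assume that $J>0$ on $[-2,2]^d$, and that $J=0$ outside $[-L,L]^d$ for an integer $L$. Divide the lattice into cells of $V=\lceil R/M\rceil^d$ sites, labeled by $x\in\mathbb{Z}^d$, and group them into cubic blocks of $M^d$ cells. Distances between blocks are measured in the maximum norm, and blocks at distance one are adjacent. Blocks at distance larger than $L$ do not interact.

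Let $\omega_x$ be the histogram of cell $x$, and $\mathbf{Q}_x=\mathbf{Q}(\omega_x)$. Outside $\Lambda$, we assign the minimizer $\omega_*$ of $f$ that corresponds to $\mathbf{Q}_*$. Let $J_{xx'}$ be proportional to $J((x-x')/M)$, with $\sum_{x'}J_{xx'}=1$. Replacing the couplings within a region by $J_{xx'}/V$ changes the energy per site of that region by $o(1)$. This symbol stands for errors that vanish, uniformly in the configuration, as $R\rightarrow\infty$ and then $M\rightarrow\infty$. For a union $D$ of blocks, we define the excess free energy
\begin{equation}
E(D)=M^{-d}\Big\{\sum_{x\in D}\left[f(\omega_x)-\min f\right]
+\frac\beta4\sum_{x,x'\in D}J_{xx'}|\mathbf{Q}_x-\mathbf{Q}_{x'}|^2\Big\}.
\end{equation}

The Hessian of $\Phi$ at $\mathbf{Q}_*$ is positive definite, since $p_{ss}>0$ and $dk/d\delta>n$. Therefore $f(\omega)-\min f$ is at least a constant times the squared distance from $\mathbf{Q}(\omega)$ to the set of minima $G\mathbf{Q}_*$, where $G$ permutes the axes. In a single block $B$, the second sum controls the variance of $\mathbf{Q}_x$. Hence
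\begin{equation}
\min_G\,M^{-d}\sum_{x\in B}|\mathbf{Q}_x-G\mathbf{Q}_*|^2\leq C_1E(B). \label{coer}
\end{equation}
The positive constants $C_1,\dots,C_4$ may depend on $\eta$, but not on $M$, $R$, $\Lambda$, or the integer $K$ introduced below.

Give $B$ the label $G$ if the corresponding mean square in (\ref{coer}) is at most $\eta^2$. We take $\eta$ small, so that the label is unique. Call a block bad if it has no label, or if an adjacent block has a different label. Group the bad blocks into clusters, by linking those at distance at most $2KL$. For a cluster $\Gamma$, let $D_j$ consist of the blocks within distance $jL$ of $\Gamma$, and let $E_j=E(D_j)$. An unlabeled block has a fixed positive cost, by (\ref{coer}). So does an adjacent pair with different labels, because $J>0$ on $[-2,2]^d$. Thus
\begin{equation}
E_K\geq C_2|\Gamma|,\qquad E_{2K}\leq C_3(4KL+1)^d|\Gamma|. \label{EK}
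\end{equation}

We use the following fact \cite{Timar}: if a set of blocks is connected, then the blocks adjacent to it in any one component of its complement form a connected set. For $K\leq j<2K$, the set $D_j$ is connected, and the layer $D_{j+1}\setminus D_j$ has no bad blocks. Each block of the layer is joined within the layer to a neighbor of $D_j$. Hence the layer has a single label $G_U$ in each component $U$ of the complement of $D_j$. Call $G_0$ this label for the infinite component. Moving straight away from $\Lambda$ never decreases the distance to $\Gamma$. It follows that the finite components lie in $\Lambda$, and that $G_0$ is the identity whenever $D_j$ extends outside $\Lambda$.

We change the profile $\omega$ on $D_{j+1}$ into a profile $\tilde\omega$ as follows. In $D_j\cap\Lambda$ we put $G_0\omega_*$, rounded to an admissible histogram. In each finite component $U$ we permute all axes by $G_0G_U^{-1}$. Every block of the layer now has the label $G_0$, and (\ref{coer}) gives
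\[
\tilde E_{j+1}\leq C_4(E_{j+1}-E_j)+o(1)|D_{j+1}|.
\]
We select $j$ by a slicing argument, as is usual in the calculus of variations. If $C_4(E_{j+1}-E_j)>E_j/2$ for all $K\leq j<2K$, then $E_{2K}\geq[1+1/(2C_4)]^KE_K$. We fix $K$ so large that this contradicts (\ref{EK}). For some $j$, we therefore have
\begin{equation}
E_{j+1}-\tilde E_{j+1}\geq\left[C_2/2-o(1)\right]|\Gamma|. \label{gain}
\end{equation}

Let $\mathcal{Z}_\omega(\lambda)$ be the part of $\mathcal{Z}(\lambda)$ with profile $\omega$ on $D_{j+1}$, and let $\Xi_\omega=\sum_\lambda e^{nh\sum_i\lambda_i}\mathcal{Z}_\omega(\lambda)^n$. Since $n\leq1$, we have $\mathcal{Z}_\omega/\mathcal{Z}\leq(\mathcal{Z}_\omega/\mathcal{Z})^n$, and so
\begin{equation}
P(\omega)\leq\frac{\Xi_\omega}{\Xi}\leq\frac{\Xi_\omega}{\Xi_{\tilde\omega}}
\leq\exp\left\{-nVM^d\left[E_{j+1}-\tilde E_{j+1}-o(1)|D_{j+1}|\right]\right\}. \label{ratio}
\end{equation}
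For the last step, we use the couplings $J_{xx'}/V$ for pairs within $D_{j+1}$. Their energy then depends on the profile alone. The sums over the molecules of $D_j$ factor out, and give the entropies of Eq.~(\ref{f}). Every other interacting pair lies in a single component $U$. For each configuration of shapes outside $D_j$, the remaining orientational sum is thus unchanged by the permutations, and its contribution cancels in the ratio.

There are at most $K(V+1)^{6M^d|D_{2K}|}$ choices of $j$ and $\omega$. Taking $M$ and then $R$ large, we conclude from (\ref{gain}) and (\ref{ratio}) that
\begin{equation}
P(\Gamma\text{ is a cluster})\leq\exp\left(-nC_2R^d|\Gamma|/4\right). \label{Peierls}
\end{equation}
Suppose that a block $B$ does not carry the identity label. Apply the connectivity property to the infinite connected set of blocks that do carry it. We find that one cluster meets every path from $B$ to infinity. The number of such clusters with $l$ blocks is at most $C^l$, with $C$ independent of $R$ and $\Lambda$. The sum of (\ref{Peierls}) over them is smaller than $\eta$ for large $R$, which proves the assertion.

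Conversely, take $0<n\leq1$ and a point outside the domain (\ref{main}), with any boundary condition. We apply the counting in (\ref{ratio}) to the whole box, with a uniform minimizer as $\tilde\omega$. The boundary contributes only a surface term, so the mean of $E(B)$ over the blocks is $o(1)$, with probability tending to one as $\Lambda$ grows. By compactness, a small value of $E(B)$ forces the block average to be close to a minimum of $\Phi$. For large $R$, all but a fraction $\eta$ of the blocks are then within $\eta$ of a uniaxial or isotropic state.

In conclusion, the thresholds $9/10$ and $108/143$ are sharp global limits for biaxial order in these mean-field mixtures. In the basic model, the biaxial phase occupies exactly the domain (\ref{main}). Any nonzero degree of annealing that allows this phase also splits it in two on cooling, and removes it at a positive temperature. For every $0<n<9/10$, biaxial order persists with sufficiently long finite-range interactions, in two or more dimensions. The full biaxial domain for continuous orientations, and the case of nearest-neighbor interactions, are not covered by our arguments.

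\end{document}
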